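\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tu}{\mathcal{T}^{\uparrow}}
\newcommand{\Td}{\mathcal{T}^{\downarrow}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\trace}{\operatorname{trace}}
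\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{Im}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\bfseries A Single Relation Determines\\[0.6ex] the Maaß Space}

\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\vspace{0.6cm}
\end{center}

\begin{abstract}
Heim and Krieg characterized the Maaß space for the paramodular group by Hecke
symmetries at almost all primes. We show, for every level and weight, that a
paramodular form lies in the Maaß space as soon as its translates under
$SL_2(\R)\times SL_2(\R)$, taken modulo $SL_2(\Z)\times SL_2(\Z)$, satisfy any
non-trivial linear relation. In particular the symmetry for one integer $n>1$
suffices. Among meromorphic forms the same condition characterizes the singular
additive lifts of Borcherds. We also treat the orthogonal groups $O(2,l+2)$,
$l\geq 1$, and deduce the Hecke invariance of the Maaß space for arbitrary level.
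\end{abstract}

\section{Introduction}

The Maaß space goes back to the proof of the Saito-Kurokawa conjecture (cf.\
\cite{EZ}) and was carried over to the paramodular groups by Gritsenko \cite{G}.
Its elements satisfy the symmetries $f|\Tu_n=f|\Td_n$, where the $n$-th elliptic
Hecke operator acts through the two standard embeddings of $SL_2$. The converse
is known under the following assumptions.
\begin{itemize}
\item The symmetries hold for all primes: Heim \cite{H} for the Siegel modular
group, Heim and Murase \cite{HM} for orthogonal groups.
\item They hold for all but finitely many primes: Heim and Krieg
\cite[Theorem 1]{HK} for paramodular groups.
\item They hold for one prime, and $f$ is a cusp form: Roberts and Schmidt
\cite[\S 6]{RS1}, assuming the Ramanujan conjecture. In level one this is
unconditional by Weissauer's work (cf.\ \cite[\S 3.2]{FPRS}).
\end{itemize}
All these results concern holomorphic forms and relations of a prescribed shape.

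In this paper we prove that the shape of the relation does not matter. Let $f$ be
a meromorphic paramodular form of any level and weight. Then either the
translates of $f$ under $SL_2(\R)\times SL_2(\R)$, taken modulo
$SL_2(\Z)\times SL_2(\Z)$, are linearly independent, or $f$ satisfies all the
symmetries (Theorem \ref{main}). In the second case a non-constant $f$ satisfies
no further Hecke relation and is the additive lift of a weakly holomorphic Jacobi
form (Theorem \ref{solutions}). The same alternative holds on $O(2,l+2)$ for all
$l\geq1$ (Theorem \ref{orth}). Finally we remove the assumption of squarefree
level from the Hecke invariance in \cite[Theorem 3]{HK}.

The proof treats the poles, the boundary and the cusp forms in turn. The last step
rests on Arthur's classification \cite{Ar} and on Schmidt's analysis of its
paramodular members \cite{S1}, \cite{S2}. This step is also the closest to earlier
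work. Up to normalization $\Tu_p$ and $\Td_p$ are the two level raising operators
of Roberts and Schmidt, who proved that these act independently in generic local
representations and satisfy a relation in those of Saito-Kurokawa type
\cite{RS2}. We use the decay of matrix coefficients instead, since one
square-summability argument then serves in all three steps.

\section{The Maaß space}

We follow the notation of \cite{HK}. The group $\Sp_2(\R)\subset\R^{4\times4}$
acts on the meromorphic functions on the Siegel half-space $\Hb_2$ by
\[
 f|_kM(Z)=\det(CZ+D)^{-k}f\bigl((AZ+B)(CZ+D)^{-1}\bigr),\quad
 M=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
The index $k\in\Z$ is usually omitted. Let $\G$ consist of those elements of
$\Sp_2(\R)$ which are real multiples of rational matrices. For $N\in\N$ let
\[
 \Sigma_N=\left\{\begin{pmatrix}
 *&*N&*&*\\ *&*&*&*/N\\ *&*N&*&*\\ *N&*N&*N&*
 \end{pmatrix}\in\Sp_2(\Q);\;*\in\Z\right\},
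 \qquad Z=\begin{pmatrix}\tau&z\\z&\omega/N\end{pmatrix},
\]
and write $f(Z)=f(\tau,z,\omega)$. We denote by
$\Kcal_k(\Sigma_N)\supset\Mcal_k(\Sigma_N)\supset\Scal_k(\Sigma_N)$ the spaces of
meromorphic, holomorphic and cuspidal modular forms of weight $k$. Every
meromorphic form is a quotient of holomorphic ones (cf.\ \cite[\S 10]{BB}). So the
irreducible components of its polar set fall into finitely many
$\Sigma_N$-orbits. A holomorphic form has an expansion
\[
 f=\sum_{\substack{n,m\geq0\\ r^2\leq4Nnm}}\alpha_f(n,r,m)\,
 e^{2\pi i(n\tau+rz+m\omega)},
\]
and $\alpha_f$ is understood to be zero at non-integral arguments. The \emph{Maaß
space} $\Mcal_k^*(\Sigma_N)$ is defined by
\begin{equation}\label{maass}
 \alpha_f(n,r,m)=\sum_{\delta\mid\gcd(n,r,m)}\delta^{k-1}
 \alpha_f(nm/\delta^2,r/\delta,1)\quad\text{for }(n,r,m)\neq0.
\end{equation}

We embed $SL_2(\R)\times SL_2(\R)$ into $\Sp_2(\R)$ by
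\[
 \begin{pmatrix}a&b\\c&d\end{pmatrix}\times\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}
 =\begin{pmatrix}a&0&b&0\\0&a'&0&b'/N\\c&0&d&0\\0&c'N&0&d'\end{pmatrix}.
\]
Thus
\begin{equation}\label{action}
 f|(M\times I)=(c\tau+d)^{-k}f\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d},
 \omega-\frac{cNz^2}{c\tau+d}\Bigr),
\end{equation}
and $I\times M$ acts in the same way with $\tau$ and $\omega$ interchanged. Put
$\Gamma=SL_2(\Z)$. The group $\Sigma_N$ is generated by $\Gamma\times\Gamma$ and
the translation $z\mapsto z+1$ (cf.\ \cite{G}). Hence $\Kcal_k(\Sigma_N)$ is
preserved by the involution
\[
 f^\iota(\tau,z,\omega):=f(\omega,z,\tau)=(-1)^kf|W(Z),\quad
 W=\begin{pmatrix}U&0\\0&U^{tr}\end{pmatrix},\;\;
 U=\frac1{\sqrt N}\begin{pmatrix}0&N\\1&0\end{pmatrix}.
\]
We call $f$ \emph{symmetric} if $f^\iota=f$, and \emph{antisymmetric} if
$f^\iota=-f$.

Let $\Delta(n)=SL_2(\R)\cap n^{-1/2}\Z^{2\times2}$, $\Delta=\bigcup_n\Delta(n)$ and
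\[
 f|\Tu_n=\sum_{M:\Gamma\backslash\Delta(n)}f|(M\times I),\qquad
 f|\Td_n=\sum_{M:\Gamma\backslash\Delta(n)}f|(I\times M).
\]
With triangular representatives we obtain
\begin{equation}\label{hecke}
 f|\Tu_a\Td_b=(ab)^{k/2}\sum_{\substack{a_1a_2=a\\0\leq u<a_2}}\;
 \sum_{\substack{b_1b_2=b\\0\leq v<b_2}}(a_2b_2)^{-k}
 f\Bigl(\frac{a_1\tau+u}{a_2},\frac{\sqrt{ab}\,z}{a_2b_2},
 \frac{b_1\omega+v}{b_2}\Bigr).
\end{equation}
The Hecke algebra $\Rcal$ of the pair $(\Gamma\times\Gamma,\Delta\times\Delta)$
acts on all $\Gamma\times\Gamma$-invariant functions. It is the polynomial ring
over $\C$ in the $\Tu_p$ and $\Td_p$, $p$ prime, and has the basis $\Tu_a\Td_b$,
$a,b\in\N$. Let $\Rcal^\uparrow$ be the subalgebra generated by the $\Tu_p$.

Our main result is

\begin{theorem}\label{main}
Let $N\in\N$, $k\in\Z$ and $f\in\Kcal_k(\Sigma_N)$. The following are equivalent.
\begin{enumerate}[(i)]
\item The family of functions $f|(M\times M')$, where $M$ and $M'$ run through
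$\Gamma\backslash SL_2(\R)$, is linearly dependent.
\item $f|P=0$ for some $0\neq P\in\Rcal$.
\item $f|\Tu_n=f|\Td_n$ for some $n>1$.
\item $f|\Tu_n=f|\Td_n$ for all $n\in\N$.
\end{enumerate}
If $f$ is holomorphic, they hold if and only if $f\in\Mcal^*_k(\Sigma_N)$.
\end{theorem}

Clearly (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). For
holomorphic $f$ the equivalence of (iv) and \eqref{maass} is
\cite[Corollary 1]{HK}. The implication (ii) $\Rightarrow$ (iv) is proved in
Sections \ref{poles} to \ref{cusp}. We first dispose of the remaining one.

\begin{lemma}\label{real}
In Theorem \ref{main}, (i) implies (ii).
\end{lemma}

\begin{proof}
After a translation we may assume that $f$ itself occurs in the given relation
with a non-zero coefficient. Collecting the terms according to the cosets $\G h$,
we obtain
\[
 F_1|h_1+\dots+F_s|h_s=0,\qquad h_1=I,\quad h_ih_j^{-1}\notin\G\;\text{ for }i\neq j.
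\]
The $F_i$ are invariant under a common congruence subgroup $\Gamma'$, and $F_1$ is
the part of the relation with $M,M'\in\Delta$.

Let $G=\Sp_2(\R)$ act diagonally from the right on $(\Gamma'\backslash G)^s$. By
Ratner's theorem \cite{R}, the closure of the orbit of $x=(\Gamma'h_i)_i$ is an
orbit $xL$ with a finite invariant measure, where $L\subset G^s$ is a closed
connected subgroup containing the diagonal. Since the Lie algebra of $G$ is
absolutely simple, either $L=G^s$ or $L\subset\{g_i=g_j\}$ for some $i\neq j$. In
the latter case $h_i^{-1}\Gamma'h_i\cap h_j^{-1}\Gamma'h_j$ has finite covolume in
$G$. Then $h_ih_j^{-1}$ lies in the commensurator of $\Gamma'$, which is $\G$
(cf.\ \cite{Bl}). This is excluded, so the orbit is dense.

The function $\Phi_i(g)=F_i|g\,(\sqrt{-1}\,I)$ is continuous on a dense open subset
of $\Gamma'\backslash G$. By density, $\sum_i\Phi_i(g_i)$ vanishes on the product
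of these subsets. Hence $\Phi_1$ is constant, and $F_1$ is invariant under $G$.
The finitely many cosets occurring in $F_1$ have finite orbits under right
multiplication by $\Gamma\times\Gamma$. Averaging gives $F_1=f|P_1$ with
$P_1\in\Rcal$. The coefficient of the trivial coset is unchanged, so $P_1\neq0$.
Now $f|P_1(\Tu_2-3)=0$.
\end{proof}

An element $P$ as in (ii) is called a \emph{relation} of $f$. We may multiply $P$
by all polynomials obtained from it by changing the signs of variables. Therefore
we always assume that $P$ is a polynomial in the $(\Tu_p)^2$ and $(\Td_p)^2$, with
$p$ in a finite set $S$. Let $H_S$ be the image of $SL_2(\Z_S)\times SL_2(\Z_S)$,
where $\Z_S=\Z[1/p;\,p\in S]$.

\begin{lemma}\label{ell2}
Let $P$ be a relation of $f\in\Kcal_k(\Sigma_N)$.
\begin{enumerate}[a)]
\item Let $\ell$ be a linear form on the span of the $f|h$, $h\in H_S$, such that
\[
 \sum_{h:(\Gamma\times\Gamma)\backslash H_S}|\ell(f|h)|^2<\infty .
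\]
Then $\ell(f)=0$.
\item Let $f$ be holomorphic, $t\in\R$ and
$w(n,m)=(nm)^{(1-k)/2}\alpha_f(n,t\sqrt{nm},m)$ for $n,m\in\N$. If
$w(n,m)=O((nm)^{-\delta})$ for some $\delta>0$, then $w(n,m)=0$ for all $n,m$.
\end{enumerate}
If $P\in\Rcal^\uparrow$, then a) holds with the sum restricted to $h=M\times I$,
and b) holds with $m=1$ in both hypothesis and conclusion.
\end{lemma}

\begin{proof}
The adjacency operator of a regular tree of degree $p+1$ (cf.\ \cite{K}) and that
of the half-line $\N_0$ have no square-summable eigenfunctions. Consider a finite
product of such graphs, with the commuting adjacency operators of the factors. The
joint spectral measure of the characteristic function of a vertex is a product of
measures without atoms. By Fubini's theorem the zeros of a non-zero polynomial
form a null set for it. Hence every non-zero polynomial in these operators is
injective on $\ell^2$.

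a) The cosets of $\Gamma\times\Gamma$ in the sets $\Delta(a)\times\Delta(b)$, with
$a,b$ composed of primes in $S$, form a product of $2|S|$ regular trees. The
adjacency operators are the $\Tu_p,\Td_p$. The function $h\mapsto\ell(f|h)$,
extended by zero outside $H_S$, is annihilated by $P$, as $P$ is even in each
variable. So it vanishes.

b) By \eqref{hecke} the operator $\Tu_p$ replaces $w(n,m)$ by
\[
 \sqrt p\,\bigl(w(pn,m)+w(n/p,m)\bigr),
\]
and similarly for $\Td_p$. If we fix the parts of $n$ and $m$ prime to $S$, then
$w$ becomes a square-summable function on $\N_0^{2|S|}$ annihilated by $P$.

If $P\in\Rcal^\uparrow$, use only the first $|S|$ factors.
\end{proof}

\section{The poles}\label{poles}

For $A=(a_{ij})\in\R^{2\times2}$ and $r\in\R$ put
\[
 \lambda_{A,r}=a_{11}(\tau\omega-Nz^2)+a_{12}\tau+a_{21}\omega+a_{22}+rz,\qquad
 \disc\lambda_{A,r}=r^2+4N\det A.
\]
The group $\Sp_2(\R)$ acts on these polynomials in weight $-1$ and preserves the
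discriminant, and $\Sigma_N$ preserves the lattice of integral pairs $(A,r)$. From
\eqref{action} we get
\begin{equation}\label{lambda}
 \lambda_{A,r}|_{-1}(M\times M')=\lambda_{M^{tr}AM',\,r},\qquad
 \lambda_{A,r}^\iota=\lambda_{A^{tr},\,r}.
\end{equation}
If $\disc\lambda>0$, the zero set $\Dcal_\lambda\subset\Hb_2$ is a connected
smooth surface, along which $\lambda$ vanishes to first order. It determines
$\lambda$ up to a factor. For rational $\lambda$ it is called a \emph{Humbert
surface}.

\begin{lemma}\label{humbert}
If $f\in\Kcal_k(\Sigma_N)$ has a relation, then every irreducible component of its
polar set is a Humbert surface.
\end{lemma}

\begin{proof}
Suppose that a component $\Dcal$ is not a Humbert surface, and let $\Lambda$ be
its stabilizer in $\Sp_2(\Q)$. Let $\Gamma'\subset\Sigma_N$ be the principal
congruence subgroup of level $3N$. A very general point of $\Dcal$ lies on no
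Humbert surface. The corresponding abelian surface has Picard number one, hence
endomorphism ring $\Z$ and Hodge group $\Sp_2$ (cf.\ \cite{MZ}).

The image of $\Dcal$ in $\Gamma'\backslash\Hb_2$ is an algebraic surface. Over its
smooth part the universal abelian surface is not isotrivial, so its monodromy
group, a subgroup of $\Lambda\cap\Gamma'$, is infinite. By the theorem of Deligne
and Andr\'e \cite[Theorem 1]{An}, the identity component of the Zariski closure of
the monodromy group is normal in the generic Hodge group. Thus the monodromy group
is Zariski dense in $\Sp_2$. By the strong approximation theorem for Zariski dense
subgroups \cite{We}, the closure $\overline\Lambda$ of $\Lambda$ in $\Sp_2(\A_f)$
is open.

We claim that $\Lambda$ is bounded in $\Sp_2(\Q_p)$ for each $p$. Otherwise
$\overline\Lambda$ projects onto $\Sp_2(\Q_p)$, because proper open subgroups of
this group are compact \cite{P}. Then $\overline\Lambda\cap\Sp_2(\Q_p)$ is open
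and normal in $\Sp_2(\Q_p)$, hence equal to it. By strong approximation with
respect to $p$, the group $\overline\Lambda\cap\Sp_2(\Q)$ is dense in $\Sp_2(\R)$.
It is contained in $\Gamma'\Lambda$. So the polar set of $f$, which contains
$\Gamma'\Lambda\Dcal$, would be dense. This proves the claim.

The set of $h\in\Sp_2(\Q)$ for which $f|h$ has a pole along $\Dcal$ is a finite
union of double cosets $\Gamma'M\Lambda$. By the claim it contains only finitely
many cosets from $(\Gamma\times\Gamma)\backslash H_S$. Choose a linear form $\ell$
with $\ell(f)=1$ which vanishes on all functions without a pole along $\Dcal$.
This contradicts Lemma \ref{ell2}\,a).
\end{proof}

Next we examine the leading Laurent coefficient along a suitable Humbert surface.

\begin{lemma}\label{order}
Let $P$ be a relation of $f\in\Kcal_k(\Sigma_N)$, where $f^\iota=\varepsilon f$,
$\varepsilon=\pm1$. If $f$ is not holomorphic, then $\varepsilon=1$, the maximal
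order of a pole of $f$ is $k$, and $P\notin\Rcal^\uparrow$.
\end{lemma}

\begin{proof}
Let $j\geq1$ be the maximal order. By Lemma \ref{humbert} it is attained along
$\Dcal_\lambda$ for some rational $\lambda=\lambda_{A,r}$. We may assume
$\det A\neq0$. Indeed, $z\mapsto z+1$ turns $A=0$ into $A\neq0$, and then
$\Gamma\times\Gamma$ yields $a_{11}\neq0$. Finally $z\mapsto z+u$ replaces $r$ by
$r-2Nua_{11}$, so that $r^2\neq\disc\lambda$ for large $u\in\Z$.

Let $\Lcal$ be the set of all real $\lambda_{A,r}$ which define a pole of order
$j$ and have this same non-zero value of $\det A/\disc\lambda_{A,r}$. Define their
\emph{height} as $|\det A'|$, where $A'$ is a primitive integral multiple of $A$.
The primitive integral polynomials defining poles of $f$ have only finitely many
discriminants, so the height is bounded on $\Lcal$. Choose $\lambda\in\Lcal$ of
maximal height. By \eqref{lambda} and the elementary divisor theorem we may take
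\[
 \lambda=\tau+rz+d\omega,\qquad r\in\Q,\quad 0\neq d\in\Z.
\]
Its height is $|d|$. The restriction $\varphi$ of $\lambda^jf$ to the cone
$\Dcal_\lambda$ is a non-zero meromorphic function.

Write $P=\sum c_{a,b}\Tu_a\Td_b$ and put
\[
 s=\max\{ab;\;c_{a,b}\neq0\},\qquad \mu=\tau+r\sqrt s\,z+ds\,\omega .
\]
Consider a term of \eqref{hecke} with $ab\leq s$, and denote its argument by
$(\tilde\tau,\tilde z,\tilde\omega)$. In these variables
\[
 a_1b_1\mu=a_2b_1\tilde\tau+r\sqrt{sab}\,\tilde z+dsa_1b_2\tilde\omega
 -(ub_1+dsa_1v).
\]
If the term has a pole of order $j$ along $\Dcal_\mu$, the right-hand side belongs
to $\Lcal$. Its height is $|d|sab/\delta^2$, where
\[
 \delta=\gcd(a_2b_1,\,dsa_1b_2,\,ub_1+dsa_1v)\leq a_2b_1\leq ab\leq s .
\]
The maximality of $|d|$ forces equality throughout. Hence $ab=s$, $a_1=b_2=1$ and
$v=0$, and then $ab\mid ub$ gives $u=0$. The argument of the term is therefore
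$Z'/a$, where $Z'=(\tau,\sqrt s\,z,s\omega)$ and $\mu=a\lambda(Z'/a)$.
Restricting the identity $\mu^j\cdot f|P=0$ to $\Dcal_\mu$, we find
\begin{equation}\label{dilation}
 \sum_{ab=s}c_{a,b}\,a^{j-k}\varphi(Z/a)=0\qquad\text{on }\Dcal_\lambda .
\end{equation}
For $P\in\Rcal^\uparrow$ this sum has exactly one non-zero term, which is absurd.

We show that $\varphi$ is constant. Write $f=g/h$ with holomorphic modular forms.
Up to a constant factor, $\varphi$ is the quotient of the first
$\tau$-derivatives of $g$ and of $h$ which do not vanish identically on
$\Dcal_\lambda$. For a generic purely imaginary point $iY\in\Dcal_\lambda$, the
function $\psi(y)=\varphi(iyY)$ is thus a quotient of two series
$\sum_T\beta(T)e^{-2\pi y\trace(TY)}$, whose exponents form a discrete set bounded
below. If $\psi$ is not constant, then
\[
 \psi(y)=c_0+c_1e^{-\xi y}(1+o(1))\quad(y\to\infty),\qquad c_1\neq0,\;\;0\neq\xi\in\R .
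\]
This contradicts \eqref{dilation}, since the numbers $0$ and $\xi/a$, $a\mid s$,
are pairwise distinct. By the identity theorem $\varphi(tZ)=\varphi(Z)$ for all
$t>0$. Moreover $\varphi$ is periodic under a lattice in the real plane
$\lambda=0$. So it is periodic under all positive multiples of this lattice, and
$\varphi=c\neq0$ is constant.

Finally let $\gamma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)
\times\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By
\eqref{lambda} we have $\lambda|_{-1}\gamma=\lambda^\iota$, and hence
$(\lambda^jf)|_{k-j}\gamma=\varepsilon(\lambda^jf)^\iota$. On the cone
$\Dcal_{\lambda^\iota}$ this reads
\[
 c\,(Nz^2-\tau\omega)^{j-k}=\varepsilon c .
\]
It follows that $j=k$ and $\varepsilon=1$.
\end{proof}

\section{The boundary}

Let $A$ be a real multiple of a rational matrix. Then $\Gamma A\Gamma$ contains a
diagonal matrix, and hence it contains $A^{tr}$. By \eqref{lambda} this means
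\begin{equation}\label{transpose}
 \lambda_{A,r}^\iota=\lambda_{A,r}|_{-1}\gamma\qquad
 \text{for some }\gamma\in\Gamma\times\Gamma .
\end{equation}
We write $\phi$ for the Siegel $\phi$-operator.

\begin{lemma}\label{boundary}
Let $P$ be a relation of a non-constant $f\in\Mcal_k(\Sigma_N)$. Then $f$ is a
cusp form in each of the following cases:
\begin{enumerate}[a)]
\item $f$ is antisymmetric.
\item $f\in\Mcal_k^*(\Sigma_N)$ and $P\in\Rcal^\uparrow$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no non-zero Jacobi forms of weight $1$ by Skoruppa's theorem (cf.\
\cite[Theorem 5.7]{EZ}). So $k\geq2$. We first show
\begin{equation}\label{singular}
 \alpha_f(n,r,m)=0\qquad\text{whenever } r^2=4Nnm>0,
\end{equation}
using Lemma \ref{ell2}\,b) with $t=\pm2\sqrt N$.

a) For $M\in\Sp_2(\Q)$ let $c(M)$ be the constant Fourier coefficient of
$f|M^{-1}$. It depends only on the polynomial $\lambda_M=1|_{-1}M=\det(CZ+D)$,
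because the stabilizer of the polynomial $1$ is given by $C=0$, $\det D=1$. By
\eqref{transpose} we have $\lambda_{WMW}=\lambda_M^\iota=\lambda_{M\gamma}$ with
$\gamma\in\Gamma\times\Gamma$. Hence $c(WMW)=c(M\gamma)=c(M)$. On the other hand
\[
 f|WM^{-1}W=(f^\iota|M^{-1})^\iota=-(f|M^{-1})^\iota
\]
gives $c(WMW)=-c(M)$. So all $c(M)$ vanish, and all the $f|M|\phi$ are elliptic
cusp forms for congruence subgroups.

For $r^2=4Nnm>0$ the matrix
$\left(\begin{smallmatrix}n&r/2\\r/2&mN\end{smallmatrix}\right)$ is
$\Gamma$-equivalent to $\diag(c,0)$ with $0<c\leq\sqrt{Nnm}$. Thus
$\alpha_f(n,r,m)$ is the $c$-th coefficient of one of the finitely many cusp forms
$f(V^{tr}ZV)|\phi$, $V\in\Gamma$. By Deligne's bound it is
$O(c^{(k-1)/2+\epsilon})$. Therefore $w(n,m)=O((nm)^{-1/5})$, and
\eqref{singular} follows.

b) For $r^2=4Nn$ the coefficient $\alpha_f(n,r,1)$ depends only on $r\bmod 2N$. So
$w(n,1)=O(n^{-1/2})$, which gives \eqref{singular} for $m=1$. The general case
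follows from \eqref{maass}.

In both cases we now use $\alpha_f(n,0,0)=\alpha_f(n,2Nn,Nn)$ and
$\alpha_f(0,0,m)=\alpha_f(Nm,2Nm,m)$. These vanish for $n,m>0$. Then $f|\phi$ is a
constant of positive weight, so $\alpha_f(0,0,0)=0$ as well. Hence all singular
Fourier coefficients vanish. The rational boundary curves of $\Hb_2$ correspond to
the lines in $\Q^4$, and we have shown that $f$ vanishes on those belonging to
lines in $\Q^2\times\{0\}$. Every line can be moved into this plane by
$\Gamma\times\Gamma$. So $f$ is a cusp form.
\end{proof}

\section{Cusp forms}\label{cusp}

We normalize the Petersson product by the volume, so that it does not depend on
the group and is invariant under translations. There is an orthogonal
decomposition
\[
 \Scal_k(\Sigma_N)=\bigoplus_\pi\Scal_\pi,\qquad f=\sum_\pi f_\pi,
\]
according to the cuspidal automorphic representations $\pi$ of
$\mathrm{PGSp}_2(\A)\cong SO_5(\A)$. For a prime $p$, the four-dimensional
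Langlands parameter of $\pi_p$ is a sum of tempered parameters twisted by real
powers of $|\cdot|_p$. Denote the four exponents by $\pm\nu_1,\pm\nu_2$, where
$\nu_1\geq\nu_2\geq0$. We use the following known fact: \emph{if
$\Scal_\pi\neq0$, then $\pi$ is of one of these two kinds.}
\begin{itemize}
\item[(G)] At every prime, $\nu_1<\frac12$.
\item[(SK)] At every prime $p$, the parameter of $\pi_p$ is
$|\cdot|_p^{1/2}\oplus|\cdot|_p^{-1/2}\oplus\sigma_p$, where $\sigma_p$ is the
local parameter of a cuspidal representation of $PGL_2(\A)$. In particular
$\nu_1=\frac12>\nu_2$.
\end{itemize}
Indeed, by \cite[Theorem 1.5.2]{Ar} the representation $\pi$ lies in a packet of
general, Yoshida, Saito-Kurokawa, Soudry or Howe--Piatetski-Shapiro type (cf.\
\cite{S1}). The first two types come from unitary cuspidal representations of
general linear groups, whose local exponents are smaller than $\frac12$ in
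absolute value \cite{JS}. This gives (G). By \cite[\S 5]{S2}, a member of one of
the other packets which has paramodular vectors at all primes satisfies (SK). The
auxiliary results assumed in \cite{Ar} are supplied by \cite{AG} and \cite{HD}.

\begin{lemma}\label{decay}
Let $P$ be a relation of $f\in\Scal_k(\Sigma_N)$. Then $f_\pi=0$ for all $\pi$ of
kind (G). If $P\in\Rcal^\uparrow$, then $f=0$.
\end{lemma}

\begin{proof}
At $h=\diag(p^a,p^b,p^{-a},p^{-b})$, $a\geq b\geq0$, every smooth matrix
coefficient of $\pi_p$ is
\begin{equation}\label{coefficient}
 O\bigl(p^{(\nu_1+\nu_2)a+(\nu_1-\nu_2)b}\cdot p^{-2a-b+\epsilon a}\bigr).
\end{equation}
To recall this standard estimate, write $\pi_p$ as a quotient of a representation
induced from a tempered one twisted by a positive character. Its matrix
coefficients are integrals over a maximal compact subgroup. In such an integral
the character is bounded by the first factor in \eqref{coefficient}. What remains
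is bounded by a multiple of Harish-Chandra's function $\Xi(h)$, and hence by the
second factor (cf.\ \cite[\S II.1]{Wa}).

We apply Lemma \ref{ell2}\,a) to $\ell=\langle\,\cdot\,,f_\pi\rangle$. The
function $\ell(f|h)$ on $H_S$ is constant on the double cosets of
$\Gamma\times\Gamma$, which have diagonal representatives. On these it is a matrix
coefficient of $\pi$, hence a finite sum of products of local matrix coefficients
at the $p\in S$. The double coset of the above $h$ consists of $O(p^{2a+2b})$
right cosets. The contribution of the range $a\geq b$ at $p$ to the sum of squares
is therefore bounded by a multiple of
\[
 \sum_{a\geq b\geq0}p^{-2(1-\nu_1-\nu_2-\epsilon)a+2(\nu_1-\nu_2)b}
 \leq\sum_{a\geq0}(a+1)\,p^{-2(1-2\nu_1-\epsilon)a}.
\]
The range $b\geq a$ is conjugate to this one. For kind (G) the sum converges if
$\epsilon$ is small, and we get $\|f_\pi\|^2=\ell(f)=0$. If $P\in\Rcal^\uparrow$,
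only $b=0$ is needed. Then $\nu_1+\nu_2<1$ suffices, which holds for both kinds.
\end{proof}

For $p\nmid N$ let $\alpha^{\pm1},\beta^{\pm1}$ be the Satake parameters of
$\pi_p$, and put $x_\pi=\alpha+\alpha^{-1}$, $y_\pi=\beta+\beta^{-1}$.

\begin{lemma}\label{norm}
For $f\in\Scal_k(\Sigma_N)$ and a prime $p\nmid N$ one has
\[
 \bigl\|f|\Tu_p-f|\Td_p\bigr\|^2=\frac{2p}{p^2+1}\sum_\pi
 \bigl(p+1-\sqrt p\,x_\pi\bigr)\bigl(p+1-\sqrt p\,y_\pi\bigr)\|f_\pi\|^2 .
\]
The terms of kind (SK) vanish.
\end{lemma}

\begin{proof}
A value of the spherical function of $\pi_p$ is a Hecke eigenvalue divided by the
number of right cosets. At $p^{-1/2}\diag(p,p,1,1)$ and $\diag(p,1,p^{-1},1)$
these values are (cf.\ \cite[Table A.14]{RS2})
\[
 s_1=\frac{p^{3/2}(x_\pi+y_\pi)}{(p+1)(p^2+1)},\qquad
 s_2=\frac{p^2x_\pi y_\pi+p^2-1}{p(p+1)(p^2+1)} .
\]
If $M,M'$ represent two different ones among the $p+1$ cosets in
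$\Gamma\backslash\Delta(p)$, then $MM'^{-1}\in\Gamma\diag(p,p^{-1})\Gamma$.
Expanding the norm, we see that $\|f_\pi\|^2$ occurs with the factor
\[
 2(p+1)+2p(p+1)s_2-2(p+1)^2s_1 .
\]
This equals the stated expression. For kind (SK) we may take $\alpha=\sqrt p$, so
that $\sqrt p\,x_\pi=p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show (ii) $\Rightarrow$ (iv). Suppose first that $f\neq0$ is
antisymmetric and has a relation. By Lemmas \ref{order} and \ref{boundary} it is a
cusp form. By Lemmas \ref{decay} and \ref{norm} it satisfies $f|\Tu_p=f|\Td_p$ for
all $p\nmid N$. As in \cite{H}, consider the first non-zero term
$F(\tau,\omega)z^\nu$ of its Taylor expansion in $z$. By \eqref{action}
\[
 F=\sum_{i,j}c_{ij}\,g_i(\tau)g_j(\omega),
\]
where the $g_i$ form a Hecke eigenbasis of the elliptic modular forms of weight
$k+\nu$ for $\Gamma$. If $c_{ij}\neq0$, then by \eqref{hecke} the forms $g_i$ and
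$g_j$ have the same eigenvalues at all $p\nmid N$, so $i=j$. Thus $F$ is both
symmetric and antisymmetric, a contradiction.

Now let $f$ be arbitrary with a relation $P$. Interchanging the arrows gives a
relation $P^\iota$ of $f^\iota$. Then $PP^\iota$ is a relation of the
antisymmetric form $f-f^\iota$. Hence \emph{every form with a relation is
symmetric}, whatever its level. Given $n\in\N$ put
\[
 g(\tau,z,\omega)=(f|\Tu_n)(\tau,\sqrt n\,z,\omega).
\]
The substitution $z\mapsto\sqrt n\,z$ intertwines the actions \eqref{action} for
$N$ and $nN$, and $g$ has period $1$ in $z$ by \eqref{hecke}. So
$g\in\Kcal_k(\Sigma_{nN})$, and $g|P=0$ because $\Rcal$ is commutative. Therefore
$g$ is symmetric as well, and
\[
 f|\Tu_n=(f|\Tu_n)^\iota=f^\iota|\Td_n=f|\Td_n.\qedhere
\]
\end{proof}

In terms of Fourier coefficients, an identity with two terms suffices.

\begin{corollary}
Fix an integer $q>1$. A form $f\in\Mcal_k(\Sigma_N)$ lies in
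$\Mcal^*_k(\Sigma_N)$ if and only if
\[
 \alpha_f(qn,r,m)=\alpha_f(n,r,qm)\quad
 \text{for all $r\in\Z$ and all $n,m\in\N$ prime to $q$.}
\]
\end{corollary}

\begin{proof}
The condition is necessary by \eqref{maass}. Conversely we may assume $k>0$. By
\eqref{hecke} the condition says that $f|\Tu_q-f|\Td_q$ has no Fourier
coefficients with $\gcd(nm,q)=1$. If this function were not zero, its first Taylor
coefficient $\sum c_{ij}g_i(\tau)g_j(\omega)$ would have the same property. This
is impossible, because the eigenvalue systems of the $g_i$ away from $q$ are
linearly independent. Now apply Theorem \ref{main}.
\end{proof}

The defect at one prime also measures the distance from the Maaß space, uniformly
in the weight and the level.

\begin{corollary}
Let $k\geq3$, $f\in\Scal_k(\Sigma_N)$, and let $p\nmid N$ be a prime. If $d(f)$
is the distance of $f$ from $\Mcal_k^*(\Sigma_N)\cap\Scal_k(\Sigma_N)$, then
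\[
 (\sqrt p-1)^2\,d(f)\leq\sqrt{\frac{p^2+1}{2p}}\;\bigl\|f|\Tu_p-f|\Td_p\bigr\|
 \leq(\sqrt p+1)^2\,d(f).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemmas \ref{decay} and \ref{norm}, the cuspidal Maaß
space is the sum of the $\Scal_\pi$ of kind (SK), in accordance with \cite{S2}.
For kind (G) we have $x_\pi,y_\pi\in[-2,2]$ by Weissauer's proof of the Ramanujan
conjecture \cite{Ws}. Insert this into Lemma \ref{norm}.
\end{proof}

\section{The additive lifts}

We now describe the forms in Theorem \ref{main} and all their relations. Recall
from \cite[\S 4]{EZ} the operators
\[
 \varphi|V_m(\tau,z)=m^{k-1}\sum_{ad=m}\;\sum_{u\bmod d}d^{-k}
 \varphi\Bigl(\frac{a\tau+u}{d},az\Bigr).
\]
A Jacobi form is \emph{weakly holomorphic} if it is holomorphic on $\Hb\times\C$
and has at most a pole of finite order at $e^{2\pi i\tau}=0$.

\begin{theorem}\label{solutions}
Let $f\in\Kcal_k(\Sigma_N)$ be non-constant and satisfy the conditions of Theorem
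\ref{main}.
\begin{enumerate}[a)]
\item The annihilator of $f$ in $\Rcal$ is generated by the $\Tu_p-\Td_p$, $p$
prime.
\item One has $k\geq1$. The poles of $f$ lie on Humbert surfaces and have order at
most $k$.
\item There is a weakly holomorphic Jacobi form $f_1\neq0$ of weight $k$ and index
$N$ such that the Fourier-Jacobi expansion of $f$ is
\begin{equation}\label{lift}
 f=f_0(\tau,z)+\sum_{m\geq1}f_1|V_m(\tau,z)\,e^{2\pi im\omega}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
a) Modulo these generators every element of $\Rcal$ is congruent to an element of
$\Rcal^\uparrow$. If $f$ had a relation in $\Rcal^\uparrow$, it would be
holomorphic by Lemma \ref{order}, cuspidal by Lemma \ref{boundary}\,b) and zero by
Lemma \ref{decay}.

b) Apply Lemmas \ref{humbert} and \ref{order}, noting that non-constant
holomorphic forms have positive weight.

c) Put $\xi=e^{2\pi i\omega}$. As a quotient of holomorphic forms, $f$ is
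meromorphic in $(\tau,z,\xi)$ near $\Hb\times\C\times\{0\}$. So
$f=\sum_{m\geq m_0}f_m\xi^m$ with $f_{m_0}\neq0$, where $f_m$ is a quotient of
holomorphic Jacobi forms and has weight $k$ and index $mN$. If $m_0<0$, then
$\xi^{2m_0}$ occurs in $f|\Td_2$ but not in $f|\Tu_2$. Hence $m_0\geq0$. Comparing
the coefficients of $\xi$ in $f|\Td_m=f|\Tu_m$ gives $f_m=f_1|V_m$ for $m\geq1$.

Let $t$ be the product of the finitely many discriminants of the primitive
integral $\lambda_{A,r}$ which define poles of $f$, and put
\[
 E=\{(\tau,z)\in\Hb\times\C;\;tz\in\Z\tau+\Z\}.
\]
We claim that all $f_m$ are holomorphic outside $E$. On the zero set of
$\lambda=\lambda_{A,r}$ we have
\[
 4N\,\frac{|a_{11}\tau+a_{21}|^2}{\im\tau}
 \Bigl(\im\omega-N\frac{(\im z)^2}{\im\tau}\Bigr)\leq\disc\lambda .
\]
Indeed, both sides are invariant under the simultaneous action of
$SL_2(\R)\times I$, so we may take $a_{11}=0$. Then $\im\lambda=0$ shows that the
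difference of the two sides is $(r+2Na_{21}\im z/\im\tau)^2$. Now let $(\tau,z)$
stay in a compact set and let $\im\omega$ be large. By the inequality, only poles
with $a_{11}=a_{21}=0$ can occur. For these $r^2=\disc\lambda$ divides $t$, so they
lie over $E$. Thus $f$ is holomorphic at $(\tau,z,0)$ for $(\tau,z)\notin E$,
which proves the claim.

Suppose that $f_1$ has a pole along $tz=x\tau+y$, where $x,y\in\Z$. Choose a prime
$p\nmid t$. By periodicity in $z$ we may assume $p\nmid y$. Then $f_1(p\tau,pz)$
has a pole along $tz=x\tau+y/p$. The functions $f_1((\tau+u)/p,z)$ have no pole
along this curve, because their poles lie on curves $tz=x'(\tau+u)/p+y'$ with
$x',y'\in\Z$. So $f_p=f_1|V_p$ has a pole outside $E$, a contradiction. Hence
$f_1$ is holomorphic on $\Hb\times\C$. Being a quotient of holomorphic Jacobi
forms, it is weakly holomorphic.

Finally, a paramodular form which does not depend on $\omega$ is constant. For its
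stabilizer in $\Sp_2(\R)$ has a non-zero Lie algebra normalized by the Zariski
dense group $\Sigma_N$, so it is the whole group. This shows $f_1\neq0$.
\end{proof}

\begin{remark}
For $k\geq1$ Borcherds \cite[Theorem 14.3]{Bo} attaches to each weakly holomorphic
$f_1$ a meromorphic form with an expansion \eqref{lift}, its singular additive
lift (cf.\ \cite[\S 3]{WW}). By the last paragraph of the proof, $f$ equals this
lift. Conversely, \eqref{lift} and the multiplication rule for the $V_m$ show that
$f|\Tu_p-f|\Td_p$ does not depend on $\omega$. After rescaling $z$ it is a
paramodular form of positive weight, so it vanishes. Thus the non-constant forms
in Theorem \ref{main} are exactly the non-zero singular additive lifts.
\end{remark}

\section{Orthogonal groups}

Let $(L_0,Q)$ be a positive definite even lattice of rank $l\geq1$, so that $Q$
takes integral values. Let $L$ be the orthogonal sum of $L_0(-1)$ and two
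hyperbolic planes. The discriminant kernel $\Gamma_L$ in the identity component of
$O(L\otimes\R)\cong O(2,l+2)$ acts on the tube domain
\[
 \{(\tau,\mathfrak z,\omega)\in\Hb\times(L_0\otimes\C)\times\Hb;\;
 \im\tau\cdot\im\omega>Q(\im\mathfrak z)\}.
\]
The group $SL_2(\R)\times SL_2(\R)$ acts by \eqref{action} and its mirror image,
with $Q(\mathfrak z)$ in place of $Nz^2$. The Maaß space is defined by
\eqref{maass}, with $r$ in the dual lattice of $L_0$ (cf.\ \cite{HM}).

\begin{theorem}\label{orth}
For a meromorphic modular form $f$ of weight $k\in\Z$ for $\Gamma_L$, the
conditions (i) to (iv) of Theorem \ref{main} are equivalent. If $f$ is
holomorphic, they hold if and only if $f$ lies in the Maaß space.
\end{theorem}

\begin{proof}
For holomorphic $f$, condition (iv) characterizes the Maaß space by
\cite[Theorem 2.2]{HM}. So it suffices to prove (i) $\Rightarrow$ (iv). Suppose
that (i) holds and that $F=f|\Tu_n-f|\Td_n\neq0$. The points with
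$0\neq\mathfrak z\in L_0\otimes\Q$ lie in no proper analytic subset. Choose such a
point at which $f$ and all the terms of $F$ are holomorphic and $F$ does not
vanish. Take $0\neq v\in L_0\cap\Q\mathfrak z$ and put
\[
 N=Q(v),\qquad f_v(\tau,z,\omega)=f(\tau,zv,\omega).
\]
The subdomain $\mathfrak z\in\C v$ is stable under $SL_2(\R)\times SL_2(\R)$, and
$f\mapsto f_v$ is compatible with the action \eqref{action} of level $N$. In
particular the meromorphic function $f_v$ is invariant under
$\Gamma\times\Gamma$. It is also invariant under $z\mapsto z+1$. Hence
$f_v\in\Kcal_k(\Sigma_N)$, and $f_v$ inherits (i). Theorem \ref{main} gives
$F_v=0$, contrary to the choice of the point.
\end{proof}

We have no control over $N=Q(v)$ here. So even for a single symmetry
$f|\Tu_p=f|\Td_p$, the proof uses Theorem \ref{main} at levels divisible by $p$.

\section{Hecke operators}

\begin{theorem}
For all $N\in\N$ and $M\in\G$, the Hecke operator $\Sigma_NM\Sigma_N$ maps
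$\Mcal^*_k(\Sigma_N)$ into itself.
\end{theorem}

\begin{proof}
Let $f\in\Mcal_k^*(\Sigma_N)$ and $g=\sum_if|M_i$, where the $M_i$ represent
$\Sigma_N\backslash\Sigma_NM\Sigma_N$. Write $M_i$ as a real multiple of a
rational similitude $L_i$. Choose a prime $p\nmid N$ such that all the $L_i$ lie
in $\mathrm{GSp}_2(\Z_p)$, and put $P=(\Tu_p)^2-(\Td_p)^2$.

By strong approximation, the action of $\Sp_2(\Q)$ on the modular forms for all
congruence subgroups extends to a smooth action of $\Sp_2(\A_f)$. It satisfies
$f|M_i|x=f|L_ixL_i^{-1}|M_i$. On $\Gamma\times\Gamma$-invariant forms, $P$ acts by
integration against a compactly supported signed measure $\mu$ on
$SL_2(\Q_p)\times SL_2(\Q_p)$, which is bi-invariant under
$SL_2(\Z_p)\times SL_2(\Z_p)$.

At $p$ write $L_i=\kappa\diag(1,1,u,u)$ with $\kappa\in\Sp_2(\Z_p)$ and
$u\in\Z_p^\times$. The element $\kappa$ fixes $f$, and conjugation by the diagonal
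matrix preserves $\mu$. Therefore
\[
 \int f|M_i|x\;d\mu(x)=f|P|\kappa^{-1}|M_i=0 .
\]
Summation over $i$ gives $g|P=0$, and Theorem \ref{main} completes the proof.
\end{proof}

\begin{remark}
The symmetry argument also shows directly that the Siegel-Eisenstein series
$E_{k,N}$ of even weight $k\geq4$ lies in the Maaß space for every $N$ (cf.\
\cite[Theorem 4]{HK} for squarefree $N$). Up to a factor, both $E_{k,N}$ and
$E_{k,N}|\Tu_n$ are sums of $\lambda^{-k}$ over $\Gamma\times\Gamma$-invariant
families of polynomials to which \eqref{transpose} applies. So both are symmetric,
and this gives $E_{k,N}|\Tu_n=E_{k,N}|\Td_n$.
\end{remark}

\end{document}
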